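\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vn}{{\text{\rm VN}}}
\newcommand{\GL}{{\text{\rm GL}}}
\newcommand{\SL}{{\text{\rm SL}}}
\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}

\title[Amenable absorption from flat tori]{Amenable absorption for flat tori and for nilpotent subgroups of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a compact locally symmetric space of rank $r$, and let $\Gamma_0\cong\bb Z^r$ come from an embedded flat torus. We determine the subalgebras $\cl B$ of $\vn(\Gamma_0)$ such that every amenable subalgebra of $\vn(\Gamma)$ containing $\cl B$ lies in $\vn(\Gamma_0)$. They are exactly those which lie in no other masa. This follows from an absorption theorem for finitely generated virtually nilpotent subgroups of arbitrary countable linear groups. The theorem is false for polycyclic subgroups.
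\end{abstract}

\maketitle

\section{Introduction}

For a countable group $\Gamma$, let $\vn(\Gamma)$ denote the von Neumann algebra generated by the left translations $\lambda_g$ on $\ell^2(\Gamma)$. If $\Lambda<\Gamma$, then $\vn(\Lambda)$ is identified with the set of elements of $\vn(\Gamma)$ supported on $\Lambda$. Subalgebras will always be unital von Neumann subalgebras, and a \emph{masa} is a maximal abelian one.

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors, and let $X$ be its symmetric space, of rank $r$. Let $\Gamma<G$ be a torsion free cocompact lattice. An embedded totally geodesic flat torus $T^r$ in $\Gamma\backslash X$ gives a subgroup $\Gamma_0\cong\bb Z^r$ of $\Gamma$. Robertson \cite[Theorem 1.1]{Ro} proved that if $\Gamma_1<\Gamma_0$ is generated by the class of a regular closed geodesic, then any unitary $u\in\vn(\Gamma)$ with $u\vn(\Gamma_1)u^*\subseteq\vn(\Gamma_0)$ belongs to $\vn(\Gamma_0)$.

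A stronger phenomenon is amenable absorption. It goes back to Popa \cite{Po1}, and is known for free and amalgamated free products \cite{Ho,Oz,BHo}. Boutonnet and Carderi \cite{BC} showed that periodic maximal flats give maximal amenable subalgebras, and Alekseev and Carderi \cite{AC} did the same for all commensurably maximal amenable subgroups of arithmetic groups. These two results concern amenable algebras which contain the whole of the subgroup algebra. Recently Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana \cite{ACFI} proved that if $\Lambda<\Gamma$ is infinite and hyperbolically embedded, then $\vn(\Lambda)$ contains every amenable subalgebra which meets it in a diffuse algebra. This settles the case $r=1$. It does not apply in higher rank, where the lattices are not acylindrically hyperbolic.

Our first result gives a necessary and sufficient condition in every rank. Write $Z_\Gamma(\cdot)$ for the centralizer in $\Gamma$.

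\begin{theorem}\label{flat}
Let $\Gamma_0<\Gamma$ be as above and let $\cl B$ be any subalgebra of $\cl A=\vn(\Gamma_0)$. The following are equivalent.
\begin{itemize}
\item[(a)] Every amenable subalgebra of $\vn(\Gamma)$ containing $\cl B$ lies in $\cl A$.
\item[(b)] Every unitary $u\in\vn(\Gamma)$ with $u\cl Bu^*\subseteq\cl A$ lies in $\cl A$.
\item[(c)] $\cl B'\cap\vn(\Gamma)=\cl A$.
\item[(d)] There is no $z\in\Gamma-\Gamma_0$ and nonzero projection $e\in\cl A$ such that $\cl Be\subseteq\vn(\Gamma_0\cap Z_\Gamma(z))e$.
\end{itemize}
These conditions hold for every diffuse subalgebra of $\vn(\Gamma_1)$. If $\Gamma_0$ is malnormal, they hold for every diffuse subalgebra of $\cl A$.
\end{theorem}

Robertson's theorem is condition (b) for $\cl B=\vn(\Gamma_1)$. Malnormal examples exist in all ranks \cite{RS}.

The main implication, from (d) to (a), needs neither a lattice nor a discrete group. Let $\Lambda$ be an amenable subgroup of a countable group $\Gamma$. Say that a subgroup $\Sigma<\Lambda$ \emph{escapes} if it lies in an amenable subgroup $\Lambda'$ of $\Gamma$ with $\Lambda'\not\subseteq\Lambda$. In that case $\vn(\Lambda')$ is an amenable algebra which contains $\vn(\Sigma)$ and is not absorbed by $\vn(\Lambda)$. The next result says that this is the only obstruction. The notation $\cl B\prec_\Lambda\Sigma$ means that a corner of $\cl B$ embeds into $\vn(\Sigma)$ inside $\vn(\Lambda)$, as recalled in Section \ref{prelim}.

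\begin{theorem}\label{main}
Let $\Gamma$ be a countable linear group over any field, and let $\Lambda<\Gamma$ be finitely generated and virtually nilpotent. Let $\cl Q$ be an amenable subalgebra of $\vn(\Gamma)$. Then either $\cl Q\subseteq\vn(\Lambda)$, or
$$\cl Q\cap\vn(\Lambda)\prec_\Lambda\Sigma$$
for some escaping subgroup $\Sigma<\Lambda$.
\end{theorem}

This covers every amenable subgroup of a cocompact lattice in $G$, and also the upper triangular subgroup of $\SL_n(\bb Z)$. It shows that absorption passes from groups to algebras.

\begin{corollary}\label{iff}
For $\Lambda<\Gamma$ as in Theorem \ref{main}, the following are equivalent.
\begin{itemize}
\item[(a)] $\Lambda$ contains every amenable subgroup $\Lambda'<\Gamma$ such that $\Lambda\cap\Lambda'$ is infinite.
\item[(b)] $\vn(\Lambda)$ contains every amenable subalgebra $\cl Q\subseteq\vn(\Gamma)$ such that $\cl Q\cap\vn(\Lambda)$ is diffuse.
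\end{itemize}
\end{corollary}

One would like Theorem \ref{main} to hold for all amenable subgroups $\Lambda$. It does not.

\begin{theorem}\label{counter}
There are a group $\Gamma<\GL_5(\bb Z)$ and a polycyclic subgroup $\Lambda<\Gamma$ for which the conclusion of Theorem \ref{main} fails.
\end{theorem}

What remains true for arbitrary amenable $\Lambda$ is the version in which $\cl Q$ contains a subgroup algebra. Its last assertion extends the maximal amenability theorem of \cite{AC} beyond arithmetic groups.

\begin{theorem}\label{subgroup}
Let $\Gamma<\GL_n(K_0)$, where $K_0$ is a finitely generated field of characteristic zero. Let $\Sigma<\Lambda<\Gamma$, with $\Lambda$ amenable, and suppose that no finite index subgroup of $\Sigma$ escapes from $\Lambda$. Then every amenable subalgebra of $\vn(\Gamma)$ containing $\vn(\Sigma)$ lies in $\vn(\Lambda)$. In particular, if no finite index subgroup of $\Lambda$ escapes, then $\vn(\Lambda)$ is maximal amenable.
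\end{theorem}

As in \cite{BC}, an amenable subalgebra is studied through a measure on the Stone--\v Cech compactification $\beta\Gamma$. The new ingredient is Proposition \ref{strata}, which divides $\beta\Gamma$ equivariantly into countably many Borel pieces, each carrying a solvable subgroup of $\Gamma$. Its use of many absolute values follows Tits \cite{Ti} and Guentner, Higson and Weinberger \cite{GHW}. The descent to smaller algebraic groups is in the spirit of Furstenberg's lemma and Zimmer's algebraic hull \cite{Z2}.

\section{Preliminaries}\label{prelim}

Let $\tau$ be the trace on $\vn(\Gamma)$. An element $x\in\vn(\Gamma)$ is regarded as a function in $\ell^2(\Gamma)$, and $x|_C$ is its restriction to $C\subseteq\Gamma$. If a group $\Lambda$ acts on a set, then $\Lambda_y$ is the stabilizer of the point $y$.

Let $\Sigma<\Lambda$ and let $\cl B$ be a subalgebra of $\vn(\Lambda)$. By Popa's intertwining theorem \cite[Theorem 2.1 and Corollary 2.3]{Po2}, exactly one of the following holds.
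\begin{itemize}
\item[(i)] There are projections $p\in\cl B$ and $q\in\vn(\Sigma)$, a normal $\star$-homomorphism $\theta:p\cl Bp\to q\vn(\Sigma)q$, and a nonzero partial isometry $a\in q\vn(\Lambda)p$, with $ab=\theta(b)a$ for all $b\in p\cl Bp$.
\item[(ii)] There are unitaries $u_n\in\cl B$ with $\|u_n|_{g\Sigma h}\|_2\to0$ for all $g,h\in\Lambda$.
\end{itemize}
In case (i) we write $\cl B\prec_\Lambda\Sigma$. By (ii), this relation is unchanged if $\Sigma$ is replaced by a conjugate in $\Lambda$ or by a subgroup of finite index. It persists if $\Sigma$ is enlarged or if $\cl B$ is replaced by a subalgebra. A diffuse algebra contains unitaries tending weakly to zero, so it never satisfies $\cl B\prec_\Lambda\Sigma$ with $\Sigma$ finite.

Now fix an amenable subalgebra $\cl Q\subseteq\vn(\Gamma)$. Since $\cl Q$ is injective, the trace preserving expectation $\vn(\Gamma)\to\cl Q$ extends to a conditional expectation $B(\ell^2(\Gamma))\to\cl Q$. Composing with $\tau$ gives a state $\varphi$ on $B(\ell^2(\Gamma))$ such that
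\begin{equation}\label{hyper}
\varphi|_{\vn(\Gamma)}=\tau,\qquad \varphi(u^*Tu)=\varphi(T)\quad\text{for all unitaries }u\in\cl Q.
\end{equation}
Extend $\varphi$ normally to the bidual $B(\ell^2(\Gamma))^{**}$, where (\ref{hyper}) still holds. Since $\ell^\infty(\Gamma)=C(\beta\Gamma)$, each Borel set $E\subseteq\beta\Gamma$ defines a projection $1_E$ in the bidual, and $\lambda_g1_E\lambda_g^*=1_{gE}$. The formula $\mu(E)=\varphi(1_E)$ defines a probability measure on $\beta\Gamma$.

Put $\|T\|_\varphi=\varphi(T^*T)^{1/2}$. Then $\|ST\|_\varphi\le\|S\|\,\|T\|_\varphi$, and $\|x\|_\varphi=\|x\|_2$ for $x\in\vn(\Gamma)$. Also, by (\ref{hyper}),
\begin{equation}\label{mass}
\|1_Eu\|_\varphi^2=\mu(E)\qquad\text{for all unitaries }u\in\cl Q.
\end{equation}

The first lemma is the argument of \cite[Theorem A]{BC}.

\begin{lemma}\label{disjoint}
Let $\Lambda<\Gamma$. Suppose that $\mu(E)=1$ and that $gE\cap E=\emptyset$ for all $g\in\Gamma-\Lambda$. Then $\cl Q\subseteq\vn(\Lambda)$.
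\end{lemma}

\begin{proof}
Let $p=1_E$, so that $\|1-p\|_\varphi=0$. For $x\in\bb C\Gamma$ we have $pxp=p(x|_\Lambda)p$, and therefore
$$\|px\|_\varphi=\|pxp\|_\varphi=\|p(x|_\Lambda)\|_\varphi\le\|x|_\Lambda\|_2.$$
By $\|\cdot\|_2$-continuity, $\|px\|_\varphi\le\|x|_\Lambda\|_2$ for all $x\in\vn(\Gamma)$. If $u\in\cl Q$ is unitary, then (\ref{mass}) gives $\|u|_\Lambda\|_2\ge1$. Thus $u$ is supported on $\Lambda$.
\end{proof}

\begin{lemma}\label{null}
Let $\Lambda<\Gamma$ and $\cl B=\cl Q\cap\vn(\Lambda)$. Let $E\subseteq\beta\Gamma$ be a $\Lambda$-invariant Borel set, and let $\kappa$ be a $\Lambda$-equivariant Borel map from $E$ to a countable $\Lambda$-set $Y$. If $\cl B\not\prec_\Lambda\Lambda_y$ for every $y\in Y$, then $\mu(E)=0$.
\end{lemma}

\begin{proof}
Put $e_z=1_{\kappa^{-1}(z)}$ for $z\in Y$. Fix $y\in Y$ and $\varepsilon>0$. Choose a finite set $F\subseteq Y$ such that $f=1_E-\sum_{z\in F}e_z$ satisfies $\|f\|_\varphi<\varepsilon$. The set $C_z=\{g\in\Lambda:gz=y\}$ is empty or a coset of $\Lambda_y$.

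Let $x\in\bb C\Lambda$ with $\|x\|\le1$. Then $x$ commutes with $1_E$. Also $e_yxe_z=e_y(x|_{C_z})$, since $e_y\lambda_g=\lambda_ge_{g^{-1}y}$. Hence
$$e_yx=\sum_{z\in F}e_y(x|_{C_z})+e_yxf,$$
and so
$$\|e_yx\|_\varphi\le\sum_{z\in F}\|x|_{C_z}\|_2+\varepsilon.$$
By Kaplansky's density theorem, this inequality holds on the unit ball of $\vn(\Lambda)$. Apply it to unitaries $u_n\in\cl B$ satisfying (ii) for $\Lambda_y$. By (\ref{mass}), $\mu(\kappa^{-1}(y))\le\varepsilon^2$. Since $\varepsilon$ and $y$ are arbitrary, $\mu(E)=0$.
\end{proof}

\section{A decomposition of the Stone--\v Cech compactification}\label{decomp}

In this section $\Gamma$ is a countable linear group. We may assume that $\Gamma<\GL_n(K)$, where $K$ is countable and algebraically closed. Algebraic groups are identified with their $K$-points, and standard facts about them are taken from \cite{Bo}. Absolute values are real valued, and may be archimedean or not.

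\begin{lemma}\label{places}
There is a countable set $\cl V$ of absolute values on $K$ with the following property. If $A<K^\times$ and $A'<(K,+)$ are finitely generated, then there is a finite set $S\subseteq\cl V$ such that, for each $C>0$, the sets
$$\{a\in A:\max_{v\in S}|a^{\pm1}|_v\le C\}\quad\text{and}\quad\{a\in A':\max_{v\in S}|a|_v\le C\}$$
are finite.
\end{lemma}

\begin{proof}
There are only countably many such subgroups, so it suffices to find finitely many absolute values for each one. Any absolute value on a subfield extends to $K$. In the archimedean case this is because $K$ is countable, so that embeddings into $\bb C$ extend.

Let $K_1$ be the field generated by $A$, and let $k$ be the algebraic closure of the prime field in $K_1$. Then $k$ is a finite field or a number field. Each element of $K_1-k$ has nonzero value under some discrete valuation of $K_1$ which is trivial on $k$. These valuations therefore give homomorphisms $A\to\bb Z$ with common kernel $A\cap k$. Since $A$ has finite rank, finitely many of them have the same common kernel. Bounding the corresponding absolute values of $a^{\pm1}$ confines $a$ to finitely many cosets of $A\cap k$.

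If $k$ is finite, this is enough. Otherwise $A\cap k$ consists of $S_0$-units for some finite set $S_0$ of places of $k$, containing the archimedean places. The logarithmic map on $S_0$-units has finite kernel and discrete image, so it suffices to add $S_0$.

In positive characteristic $A'$ is finite. In characteristic zero, let $a_1,\dots,a_d$ be a $\bb Z$-basis of $A'$. Consider the vectors $c\in\bb C^d$ with $\sum_ic_i\iota(a_i)=0$ for all embeddings $\iota:K\to\bb C$. They form a subspace which is stable under $\mathrm{Aut}(\bb C)$. It is therefore spanned by rational vectors, and so is zero. Hence there are $d$ embeddings $\iota_j$ for which the matrix $(\iota_j(a_i))$ is invertible. They map $A'$ injectively onto a discrete subgroup of $\bb C^d$.
\end{proof}

Fix $\cl V$ and an enumeration of it. Let $H<\GL_n(K)$ be a connected closed subgroup, and let $R(H)$ be its largest closed normal solvable subgroup. The group $\overline H=H/R(H)$ is semisimple, possibly trivial, and acts faithfully on its flag variety $\cl X$. Choose an equivariant embedding $\cl X\subseteq\bb P(V)$, where $V$ is a rational $\overline H$-module. Let $\|\cdot\|_v$ be the maximum norm on $V$ relative to a fixed basis.

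Let $\Delta<\Gamma\cap H$. Since $\Delta$ acts freely on $\Gamma$, there is a $\Delta$-equivariant map $\Gamma\to\cl X$. Choose one, and let $x_\gamma\in V$ represent the image of $\gamma$. If $p$ is a homogeneous polynomial of degree $d$ on $V$, then
$$\gamma\mapsto|p(x_\gamma)|_v\,/\,\|x_\gamma\|_v^d$$
is bounded, and so extends to a continuous function $[p]_v$ on $\beta\Gamma$. We have $[pq]_v=[p]_v[q]_v$, and $[p+q]_v\le[p]_v+[q]_v$ when the degrees agree. For $\delta\in\Delta$ and $\omega\in\beta\Gamma$,
\begin{equation}\label{equiv}
[p]_v(\delta\omega)=j^d\,[p\circ\delta]_v(\omega),\qquad j=\lim_{\gamma\to\omega}\frac{\|x_\gamma\|_v}{\|\delta x_\gamma\|_v}\in(0,\infty).
\end{equation}

The homogeneous polynomials with $[p]_v(\omega)=0$ span a homogeneous prime ideal. This ideal contains the ideal of $\cl X$, and does not contain all the coordinate functions. By the Nullstellensatz, it is the ideal of a nonempty closed subvariety $Z_v(\omega)\subseteq\cl X$. There are only countably many polynomials, and hence only countably many subvarieties. The map $\omega\mapsto Z_v(\omega)$ is therefore Borel, and it is $\Delta$-equivariant by (\ref{equiv}).

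Call $\omega$ \emph{generic} if $Z_v(\omega)=\cl X$ for all $v\in\cl V$. The generic points form a $\Delta$-invariant Borel set $\Omega$. For $\omega\in\Omega$, the formula
$$|p/q|_{v,\omega}=[p]_v(\omega)\,/\,[q]_v(\omega)\qquad(\deg p=\deg q)$$
defines an absolute value on the function field $K(\cl X)$ which extends $|\cdot|_v$. For each $f\in K(\cl X)$, the function $\omega\mapsto|f|_{v,\omega}$ is Borel, and
\begin{equation}\label{equiv2}
|f|_{v,\delta\omega}=|f\circ\delta|_{v,\omega}\qquad(\delta\in\Delta).
\end{equation}

For a countable group $\Sigma$, let $\mathrm{Fin}(\Sigma)$ be the countable set of its nonempty finite subsets. The group acts on this set by left translation, with finite stabilizers. The next lemma is where nilpotence is used.

\begin{lemma}\label{proper}
Let $\Sigma<\Delta$ be finitely generated and virtually nilpotent, with image $\overline\Sigma$ in $\overline H$. Then there is a $\Sigma$-equivariant Borel map $\Omega\to\mathrm{Fin}(\overline\Sigma)$.
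\end{lemma}

\begin{proof}
Let $L$ be the identity component of the Zariski closure of $\overline\Sigma$. Then $\Sigma_0=\overline\Sigma\cap L$ has finite index in $\overline\Sigma$, and is finitely generated. Since $L$ is connected and nilpotent, it is a direct product $T\times U$ of a torus and a unipotent group \cite[Theorem 10.6]{Bo}.

Choose a Borel subgroup $T_1N$ of $\overline H$ containing $L$, with maximal torus $T_1\supseteq T$ and unipotent radical $N\supseteq U$. Realize $\overline H$ in $\GL_m(K)$ so that $T_1$ is diagonal and $N$ is upper unitriangular. Let $x_0\in\cl X$ be the point fixed by the opposite Borel subgroup containing $T_1$. The map $n\mapsto nx_0$ is an isomorphism from $N$ onto the big cell $O\subseteq\cl X$. Its inverse is a matrix $\mathbf n$ of regular functions on $O$, and
\begin{equation}\label{cell}
\mathbf n\circ(tu)=u\,t\,\mathbf n\,t^{-1}\qquad(t\in T,\ u\in U).
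\end{equation}

The torus $T$ acts faithfully on $O$. Hence there are characters $\chi_1,\dots,\chi_k$ of $T$, occurring in $K[O]$, whose common kernel is trivial. They generate a subgroup of finite index in the character group. Since $U$ commutes with $T$, it preserves each weight space in $K[O]$. Being unipotent, it fixes a nonzero vector in each of them. Thus there are nonzero $c_1,\dots,c_k\in K[O]$ with
\begin{equation}\label{semi}
c_i\circ(tu)=\chi_i(t)c_i\qquad(t\in T,\ u\in U).
\end{equation}

As $tu$ ranges over $\Sigma_0$, the diagonal entries of $t$ lie in a finitely generated subgroup $A<K^\times$. The elements $u$ form a finitely generated unitriangular group, with a finite symmetric generating set $\{u_i\}$. Each $u-1$ lies in the ring generated by the matrices $u_i-1$. This ring is nilpotent, and hence finitely generated as an additive group. So the entries of all the $u$ lie in a finitely generated subgroup $A'<(K,+)$. Choose $S$ for $A$ and $A'$ by Lemma \ref{places}.

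Let $\Phi\subseteq K(\cl X)$ consist of the entries of $\mathbf n$ and the functions $c_i^{\pm1}$. Define
$$D(s,\omega)=\max_{v\in S}\max_{f\in\Phi}|f\circ s|_{v,\omega}\qquad(s\in\overline\Sigma,\ \omega\in\Omega).$$
By (\ref{equiv2}), $D(s,\sigma\omega)=D(s\overline\sigma,\omega)$ for $\sigma\in\Sigma$ with image $\overline\sigma$.

We claim that, for fixed $\omega$ and $C$, only finitely many $s$ satisfy $D(s,\omega)\le C$. By the last identity, it is enough to consider $s=tu\in\Sigma_0$. By (\ref{semi}), the numbers $|\chi_i(t)^{\pm1}|_v$ are bounded for $v\in S$. Hence so are the absolute values of the entries of $t^{\pm1}$, and $t$ lies in a finite set. By (\ref{cell}),
$$u=(\mathbf n\circ s)\,t\,\mathbf n^{-1}t^{-1}.$$
The entries of the right side are bounded for $|\cdot|_{v,\omega}$, which agrees with $|\cdot|_v$ on $K$. So $u$ also lies in a finite set, and the claim follows.

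The function $D(\cdot,\omega)$ therefore attains its minimum on a nonempty finite set. Put
$$\kappa(\omega)=\{s^{-1}: s\text{ minimizes }D(\cdot,\omega)\}.$$
Then $\kappa$ is Borel and $\kappa(\sigma\omega)=\overline\sigma\kappa(\omega)$.
\end{proof}

\begin{proposition}\label{strata}
For each subgroup $\Delta<\Gamma$, there are a countable $\Delta$-set $\cl T$, a $\Delta$-equivariant Borel map $\pi:\beta\Gamma\to\cl T$, and connected closed subgroups $H_t<\GL_n(K)$, $t\in\cl T$, with the following properties.
\begin{itemize}
\item[(a)] $\Delta_t\subseteq H_t$ and $H_{\delta t}=\delta H_t\delta^{-1}$ for all $\delta\in\Delta$.
\item[(b)] Put $R_t=\Delta_t\cap R(H_t)$. If $\Sigma<\Delta_t$ is finitely generated and virtually nilpotent, then there is a $\Sigma$-equivariant Borel map
$$\pi^{-1}(t)\to\mathrm{Fin}\bigl(\Sigma/(\Sigma\cap R_t)\bigr).$$
\end{itemize}
\end{proposition}

\begin{proof}
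We use Noetherian induction on the Zariski closure $H$ of $\Delta$.

First observe that the construction may be made one fibre at a time. Let $\eta:\beta\Gamma\to Y$ be a $\Delta$-equivariant Borel map to a countable $\Delta$-set. Suppose that, for one point $y$ in each orbit, data $\cl T_y$, $\pi_y$, $H_t$ satisfying (a) and (b) have been found for the action of $\Delta_y$ on $\eta^{-1}(y)$. Put
$$\cl T=\bigsqcup_y\Delta\times_{\Delta_y}\cl T_y,\qquad\pi(\delta\omega)=[\delta,\pi_y(\omega)],\qquad H_{[\delta,t]}=\delta H_t\delta^{-1},$$
where $\omega\in\eta^{-1}(y)$. The stabilizer of $[\delta,t]$ is $\delta(\Delta_y)_t\delta^{-1}$, so these data satisfy (a) and (b) for $\Delta$. If $\Delta_y$ lies in a proper closed subgroup of $H$, then the data on $\eta^{-1}(y)$ are obtained by restricting those given by the inductive hypothesis.

Suppose that $H$ is not connected. Choose a $\Delta$-equivariant map from $\Gamma$ to the finite set $H/H^\circ$, and let $\eta$ be its continuous extension. All stabilizers lie in $H^\circ$, so the observation applies.

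Suppose that $H$ is connected, and use the notation preceding Lemma \ref{proper}. Put $\eta(\omega)=*$ if $\omega$ is generic. Otherwise put $\eta(\omega)=(v,Z_v(\omega))$, where $v$ is the first element of $\cl V$ with $Z_v(\omega)\ne\cl X$. Since $H$ is transitive on $\cl X$, the stabilizer of a nonempty proper subvariety is a proper closed subgroup of $H$. This deals with all the fibres except $\eta^{-1}(*)=\Omega$. For that fibre, take $\cl T_*$ to be a single point $t$, with $H_t=H$. Then (b) is Lemma \ref{proper}.
\end{proof}

\section{Absorption results for amenable subgroups}

Apply Proposition \ref{strata} with $\Delta=\Gamma$. Each $R_t$ is a solvable normal subgroup of $\Gamma_t$, and $R_{gt}=gR_tg^{-1}$. Let $\cl Q\subseteq\vn(\Gamma)$ be amenable, and let $\mu$ be the measure constructed in Section \ref{prelim}.

\begin{lemma}\label{criterion}
Let $\Lambda<\Gamma$ be amenable. Suppose that $\mu(\pi^{-1}(t))=0$ whenever $\Lambda\cap R_t$ escapes. Then $\cl Q\subseteq\vn(\Lambda)$.
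\end{lemma}

\begin{proof}
Let $\cl T_0$ be the set of $t$ for which $\Lambda\cap R_t$ does not escape. Then $E=\pi^{-1}(\cl T_0)$ has measure $1$. If $t\in\cl T_0$, then $R_t\subseteq\Lambda$, because $R_t$ is amenable. Thus every amenable subgroup containing $R_t$ lies in $\Lambda$.

Suppose that $t$ and $gt$ both belong to $\cl T_0$. Since $R_{gt}\subseteq g\Lambda g^{-1}$, we have $g\Lambda g^{-1}\subseteq\Lambda$. Since $R_t\subseteq g^{-1}\Lambda g$, we have $g^{-1}\Lambda g\subseteq\Lambda$. So $g$ normalizes $\Lambda$, and $\langle\Lambda,g\rangle$ is an amenable group containing $R_t$. Therefore $g\in\Lambda$. This shows that $gE\cap E=\emptyset$ for $g\notin\Lambda$, and Lemma \ref{disjoint} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cl B=\cl Q\cap\vn(\Lambda)$, and suppose that $\cl B\not\prec_\Lambda\Sigma$ for all escaping subgroups $\Sigma$. Let $t$ be such that $\Lambda\cap R_t$ escapes.

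The stabilizer $\Lambda_t$ is finitely generated and virtually nilpotent, being a subgroup of $\Lambda$. Proposition \ref{strata}(b) gives a $\Lambda_t$-equivariant Borel map from $\pi^{-1}(t)$ to $Y_0=\mathrm{Fin}(\Lambda_t/(\Lambda\cap R_t))$. It extends to a $\Lambda$-equivariant Borel map
$$\pi^{-1}(\Lambda t)\to Y=\Lambda\times_{\Lambda_t}Y_0.$$
The stabilizer of each point of $Y$ contains a $\Lambda$-conjugate of $\Lambda\cap R_t$ with finite index. Since $\cl B\not\prec_\Lambda\Lambda\cap R_t$, Lemma \ref{null} gives $\mu(\pi^{-1}(t))=0$. Now apply Lemma \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Condition (a) says that all escaping subgroups are finite, so it implies (b) by Theorem \ref{main}. Conversely, apply (b) to $\cl Q=\vn(\Lambda')$. Its intersection with $\vn(\Lambda)$ is $\vn(\Lambda\cap\Lambda')$, which is diffuse when $\Lambda\cap\Lambda'$ is infinite.
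\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroup}]
Let $K$ be the algebraic closure of $K_0$, and let $\cl Q\supseteq\vn(\Sigma)$ be amenable. By (\ref{hyper}), $\mu$ is $\Sigma$-invariant. Suppose that $\mu(\pi^{-1}(t))>0$. Then the orbit $\Sigma t$ is finite, so $\Sigma_t$ has finite index in $\Sigma$.

Let $\sigma\in\Sigma_t$ and put $C=\langle\sigma\rangle/(\langle\sigma\rangle\cap R_t)$. Proposition \ref{strata}(b), applied to $\langle\sigma\rangle$, carries $\mu$ to a nonzero finite invariant measure on $\mathrm{Fin}(C)$. This forces $C$ to be finite, since otherwise all orbits are infinite. So the image of $\Sigma_t$ in $H_t/R(H_t)$ is a torsion group.

Realize $H_t/R(H_t)$ in $\GL_m(K)$. The quotient map is given by finitely many regular functions, so the image of $\Sigma_t$ lies in $\GL_m(K_1)$ for some finitely generated field $K_1$. Only finitely many roots of unity have degree at most $m$ over $K_1$. The image therefore has bounded exponent, and is finite by Burnside's theorem.

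Thus $\Sigma\cap R_t$ has finite index in $\Sigma$, and does not escape. It follows that $\Lambda\cap R_t$ does not escape. Lemma \ref{criterion} completes the proof.
\end{proof}

\section{Abelian subalgebras from flat tori}

We return to the lattice $\Gamma<G$ of the introduction. It is linear, by the adjoint representation. The group $\Gamma_0$ acts cocompactly by translations on a maximal flat $F_0\subseteq X$. Since the torus is embedded, $\Gamma_0$ is the full stabilizer of $F_0$ in $\Gamma$ (see \cite[Section 2]{Ro}).

A geodesic is \emph{regular} if it lies in a unique maximal flat. Call $g\in\Gamma_0$ regular if it translates along a regular geodesic of $F_0$. Such elements exist, since the translation vectors form a lattice, and their nonzero powers are regular. By \cite[Corollary B]{AB}, every amenable subgroup of $\Gamma$ preserves a flat. By Bieberbach's theorem it is then virtually abelian. The next lemma is a variant of \cite[Lemma 2.1]{Ro}.

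\begin{lemma}\label{regular}
An amenable subgroup $\Lambda'<\Gamma$ which contains a regular element $g\in\Gamma_0$ lies in $\Gamma_0$.
\end{lemma}

\begin{proof}
Let $F$ be a $\Lambda'$-invariant flat. It contains an axis $\ell$ of $g$. This axis is parallel to a regular geodesic in $F_0$, so it is regular and lies in $F_0$. Any maximal flat containing $F$ contains $\ell$, and hence $F\subseteq F_0$. For $h\in\Lambda'$ we have $\ell\subseteq F=hF\subseteq hF_0$. Regularity gives $hF_0=F_0$, so $h\in\Gamma_0$.
\end{proof}

For $z\in\Gamma-\Gamma_0$, put $\Sigma_z=\Gamma_0\cap Z_\Gamma(z)$.

\begin{lemma}\label{walls}
Every escaping subgroup $\Sigma<\Gamma_0$ has a finite index subgroup contained in some $\Sigma_z$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq\Lambda'$, where $\Lambda'$ is amenable and not contained in $\Gamma_0$. Let $A$ be an abelian normal subgroup of finite index in $\Lambda'$. It suffices to find $z\in Z_\Gamma(A)-\Gamma_0$.

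If there were none, then $A\subseteq Z_\Gamma(A)\subseteq\Gamma_0$, and hence $Z_\Gamma(A)=\Gamma_0$. So $\Lambda'$ would normalize $\Gamma_0$, and $\Lambda'\Gamma_0$ would be amenable. This contradicts Lemma \ref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
(a)$\Rightarrow$(b). By (a), $\cl A$ is a masa. If $u\cl Bu^*\subseteq\cl A$, then $u^*\cl Au$ is a masa containing $\cl B$, so it equals $\cl A$. The unitaries of $\cl A$, together with $u$, then generate a solvable group. Hence $\cl A$ and $u$ generate an amenable algebra, and $u\in\cl A$.

(b)$\Rightarrow$(c). Apply (b) to the unitaries which commute with $\cl B$.

(c)$\Rightarrow$(d). Suppose that $\cl Be\subseteq\vn(\Sigma_z)e$, with $e\neq0$. The group $Z=Z_\Gamma(\Sigma_z)$ contains $\Gamma_0$ and $z$, so it is not amenable, by Lemma \ref{regular}. Since $\vn(\Sigma_z)$ is central in $\vn(Z)$, the algebra $e\vn(Z)e$ commutes with $\cl B$. By (c) it is abelian. If $c$ is the central support of $e$ in $\vn(Z)$, then $\vn(Z)c$ is of type I, and so has a hypertrace $\psi$ on $B(c\ell^2(Z))$. But then $f\mapsto\psi(cfc)$ is an invariant mean on $\ell^\infty(Z)$, which is a contradiction.

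(d)$\Rightarrow$(a). Suppose that $\cl B\prec_{\Gamma_0}\Sigma_z$, and take $p,\theta,a$ as in Section \ref{prelim}(i). Since $\cl A$ is abelian, the projection $e=a^*a$ satisfies $be=\theta(bp)e$ for all $b\in\cl B$. Thus (d) implies
\begin{equation}\label{nowall}
\cl B\not\prec_{\Gamma_0}\Sigma_z\qquad\text{for all }z\in\Gamma-\Gamma_0.
\end{equation}
By Lemma \ref{walls}, it follows from (\ref{nowall}) that $\cl B\not\prec_{\Gamma_0}\Sigma$ for every escaping $\Sigma$. The same is then true of $\cl Q\cap\cl A$, for any amenable $\cl Q\supseteq\cl B$. Theorem \ref{main} gives $\cl Q\subseteq\cl A$.

It remains to verify (\ref{nowall}) in the two stated cases. If $\Gamma_0$ is malnormal, then each $\Sigma_z$ is trivial, and (\ref{nowall}) holds for all diffuse $\cl B$. In general, Lemma \ref{regular} shows that $\Sigma_z$ contains no regular element. So each coset of $\Sigma_z$ meets $\Gamma_1$ in at most one point. If $\cl B\subseteq\vn(\Gamma_1)$ is diffuse, then any sequence of unitaries in $\cl B$ tending weakly to zero satisfies condition (ii) of Section \ref{prelim}.
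\end{proof}

\section{A polycyclic counterexample}

Embed the ring $\cl O=\bb Z[\sqrt2]$ as a lattice in the ring $\mathbf R=\bb R\times\bb R$ by its two real embeddings, and let $\epsilon=1+\sqrt2$. The group $G_0=\GL_2(\cl O)$ is discrete in $\GL_2(\mathbf R)$. It acts on $\mathbf R^2$ and on the torus $Y=\mathbf R^2/\cl O^2$, preserving Lebesgue measure. Normalize this measure so that $Y$ has mass $1$.

Let $V\cong\bb Z^4$ be the dual group of $Y$, and let $P<G_0$ be the upper triangular subgroup. Put
$$\Gamma=V\rtimes G_0<\GL_5(\bb Z),\qquad\Lambda=V\rtimes P.$$
Then $\Lambda$ is polycyclic, $\vn(\Gamma)=L^\infty(Y)\rtimes G_0$ and $\vn(\Lambda)=L^\infty(Y)\rtimes P$.

\begin{lemma}\label{diag}
If $\Sigma<\Lambda$ escapes, then distinct elements of its image $P'$ in $P$ have distinct diagonals.
\end{lemma}

\begin{proof}
Since $V\subseteq\Lambda$, the group $P'$ lies in an amenable subgroup of $G_0$ which contains some $g\notin P$. If the conclusion fails, then $P'$ contains a unipotent element $n\ne1$. The unipotent elements $n$ and $gng^{-1}$ fix different lines, so suitable powers of them generate a nonabelian free group. This contradicts amenability.
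\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $F\subseteq\mathbf R$ be a bounded Borel fundamental domain for $\cl O$ which contains a neighbourhood of $0$. For $\rho>0$ put
$$C=\{(y',y'')\in\mathbf R:0<|y'|,|y''|<\rho\},\qquad D=\{(xy,y):x\in F,\ y\in C\}.$$
Choose $\rho$ so small that $D\subseteq\mathbf R^2$ maps injectively to $Y$, and so that $D$ has measure $1/k$ for some integer $k$. Regard $L^\infty(D)$ as a corner of $L^\infty(Y)$, with unit $p=1_D$. For $g\in G_0$ put
$$s_g=\lambda_g1_{D\cap g^{-1}D},$$
where the intersection is taken in $\mathbf R^2$, not in $Y$. Let $\cl Q_0\subseteq p\vn(\Gamma)p$ be the von Neumann algebra generated by $L^\infty(D)$ and the elements $s_g$.

The finite sums $\sum_g s_gf_g$, with $f_g\in L^\infty(D)$, have the same products, adjoints and traces in $\vn(\Gamma)$ as in $L^\infty(\mathbf R^2)\rtimes G_0$. Therefore
$$\cl Q_0\cong1_D\bigl(L^\infty(\mathbf R^2)\rtimes G_0\bigr)1_D.$$
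Up to a null set, $\mathbf R^2$ is the quotient of $\GL_2(\mathbf R)$ by a closed solvable subgroup. The action of the discrete subgroup $G_0$ is therefore amenable \cite[Section 4.3]{Z2}, and the crossed product is injective \cite{Z1}. Hence $\cl Q_0$ is amenable.

The matrix $g=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ sends $(xy,y)$ to $(xy,(1+x)y)$. For fixed $y\in C$, this point lies in $D$ when $x$ is close to $0$. So $s_g\ne0$, and $\cl Q_0\not\subseteq\vn(\Lambda)$.

For $n\ge1$ and $b\in\cl O$, put $g(n,b)=\left(\begin{smallmatrix}\epsilon^n&b\\0&1\end{smallmatrix}\right)\in P$. This matrix sends $(xy,y)$ to $((\epsilon^nx+b)y,y)$. Multiplication by $\epsilon$ is an automorphism of $\mathbf R/\cl O$. It follows that $w=\sum_bs_{g(1,b)}$ is a unitary of $\cl Q_0$ which lies in $\vn(\Lambda)$, and that
$$w^n=\sum_{b\in\cl O}s_{g(n,b)}.$$
The condition $\epsilon^nx+b\in F$ confines the first real coordinate of $x$ to an interval of length $O(\epsilon^{-n})$. Hence $\|s_{g(n,b)}\|_2^2=O(\epsilon^{-n})$, uniformly in $b$.

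Let $\Sigma<\Lambda$ escape, and let $h_1,h_2\in\Lambda$. By Lemma \ref{diag}, for each $n$ the image of $h_1\Sigma h_2$ in $P$ contains at most one of the matrices $g(n,b)$. So $\|w^n|_{h_1\Sigma h_2}\|_2\to0$. By linearity and density,
\begin{equation}\label{decay}
\|(x_1w^nx_2)|_\Sigma\|_2\to0\qquad(x_1,x_2\in\vn(\Lambda)).
\end{equation}

Finally we pass to a unital subalgebra. The scalar matrix $\epsilon\in P$ acts ergodically on $Y$, since none of its eigenvalues is a root of unity. Hence there are partial isometries $a_1=p,a_2,\dots,a_k$ in $\vn(\Lambda)$ with $a_i^*a_i=p$ and $\sum_ia_ia_i^*=1$. The algebra
$$\cl Q=\bigoplus_ia_i\cl Q_0a_i^*$$
is amenable and is not contained in $\vn(\Lambda)$. The unitary $u=\sum_ia_iwa_i^*$ belongs to $\cl Q\cap\vn(\Lambda)$. By (\ref{decay}), its powers satisfy condition (ii) of Section \ref{prelim} for every escaping $\Sigma$. Thus neither alternative of Theorem \ref{main} holds.
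\end{proof}

\begin{remark}
By Lemma \ref{diag}, no finite index subgroup of this $\Lambda$ escapes. So $\vn(\Lambda)$ is maximal amenable, by Theorem \ref{subgroup}. The infinite subgroup $V$ does escape, so the example leaves open whether Corollary \ref{iff} holds for every amenable subgroup of a linear group. We have not decided this, nor whether finite generation is needed in Theorem \ref{main}. All the absorbing algebras here come from subgroups, and the Peterson--Thom conjecture for hyperbolic groups, discussed in \cite{ACFI}, is not settled by these results.
\end{remark}

\begin{thebibliography}{ACFI}

\bibitem[AB]{AB} S. Adams and W. Ballmann, Amenable isometry groups of Hadamard spaces, \emph{Math. Ann.} 312 (1998), 183--195.

\bibitem[AC]{AC} V. Alekseev and A. Carderi, Maximal amenable subgroups of arithmetic groups, arXiv:2210.11304.

\bibitem[ACFI]{ACFI} J. F. Ariza Mej\'ia, I. Chifan, A. Fern\'andez Quero and A. Ioana, Amenable absorption in von Neumann algebras of hyperbolic groups, arXiv:2606.10105.

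\bibitem[Bo]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd edition, Springer, 1991.

\bibitem[BC]{BC} R. Boutonnet and A. Carderi, Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups, \emph{Geom. Funct. Anal.} 25 (2015), 1688--1705.

\bibitem[BH]{BHo} R. Boutonnet and C. Houdayer, Amenable absorption in amalgamated free product von Neumann algebras, \emph{Kyoto J. Math.} 58 (2018).

\bibitem[GHW]{GHW} E. Guentner, N. Higson and S. Weinberger, The Novikov conjecture for linear groups, \emph{Publ. Math. IH\'ES} 101 (2005), 243--268.

\bibitem[Ho]{Ho} C. Houdayer, Gamma stability in free product von Neumann algebras, \emph{Comm. Math. Phys.} 336 (2015).

\bibitem[Oz]{Oz} N. Ozawa, A remark on amenable von Neumann subalgebras in a tracial free product, \emph{Proc. Japan Acad. Ser. A} 91 (2015).

\bibitem[Po1]{Po1} S. Popa, Maximal injective subalgebras in factors associated with free groups, \emph{Adv. Math.} 50 (1983), 27--48.

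\bibitem[Po2]{Po2} S. Popa, Strong rigidity of ${\rm II}_1$ factors arising from malleable actions of $w$-rigid groups, I, \emph{Invent. Math.} 165 (2006), 369--408.

\bibitem[Ro]{Ro} G. Robertson, Abelian subalgebras of von Neumann algebras from flat tori in locally symmetric spaces, arXiv:math/0504362.

\bibitem[RS]{RS} G. Robertson and T. Steger, Malnormal subgroups of lattices and the Puk\'anszky invariant in group factors, arXiv:0908.4342.

\bibitem[Ti]{Ti} J. Tits, Free subgroups in linear groups, \emph{J. Algebra} 20 (1972), 250--270.

\bibitem[Z1]{Z1} R. J. Zimmer, Hyperfinite factors and amenable ergodic actions, \emph{Invent. Math.} 41 (1977), 23--31.

\bibitem[Z2]{Z2} R. J. Zimmer, \emph{Ergodic Theory and Semisimple Groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
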